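\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{Rates and Row Weights of Unique-Neighbor Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A nonempty set of columns of a binary matrix is \emph{$1$-free}, or a \emph{stopping set}, if no row has exactly one $1$ in these columns. Let $R_U(\delta)$ be the largest asymptotic value of $1-\frac mn$ over $m\times n$ matrices whose $1$-free sets all have at least $\delta n$ columns. Linial and Orzech conjectured that $R_U$ vanishes before $\delta=\frac12$. They proved this for matrices with row weights at least $9$, square matrices included, and suggested that $9$ can be replaced by $5$.

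We determine $R_U$ near $\frac12$ up to a polylogarithmic factor: as $\eta\to0$,
\[
\eta^2/(\log\tfrac1\eta)^{1+o(1)}\le R_U(\tfrac12-\eta)\le O(\eta^2\log\tfrac1\eta).
\]
The upper bound is classical. The lower bound is attained by matrices in which every row has weight $3$. In contrast, we prove the conjecture for matrices whose row weights are even and at least $4$. For square matrices we lower $9$ to $8$ and show that $5$ does not suffice. Finally, for every fixed $n-m$ and large $n$, we show that the best stopping distance is given exactly by the Griesmer bound.
\end{abstract}

\section{Introduction and the Main Question}

Let $A$ be a binary $m\times n$ matrix with column set $V(A)$. We identify a row with the set of columns in which it has a $1$, and call the size of this set its \emph{weight}. Ranks and kernels are taken over $\F_2$, and $\log$ is to base $2$. If $A$ has rank $m$, then its kernel is a linear code of \emph{rate} $1-\frac mn$.

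\begin{definition}
A nonempty set $S\subseteq V(A)$ is \emph{even} if it meets every row in an even number of columns, and \emph{$1$-free} if it meets no row in exactly one column. We write $\e(A)$ and $u(A)$ for the least size of an even set and of a $1$-free set, respectively. For $m<n$, their maxima over all $m\times n$ matrices are $\e(m,n)$ and $u(m,n)$.
\end{definition}

Thus $\e(A)$ is the distance of the code, and $u(A)\le\e(A)$. Let $R_U(\delta)$ be the supremum of those $R$ for which $u(\lceil(1-R)n\rceil,n)\ge\lfloor\delta n\rfloor$ for infinitely many $n$, or $0$ if there is no such $R>0$. Define $R_L(\delta)$ in the same way from $\e$. Then $R_U\le R_L$, and with $H$ the binary entropy function,
\begin{equation}\label{eq:classical}
1-H(\delta)\le R_L(\delta)\le H\Bigl(\tfrac12-\sqrt{\delta(1-\delta)}\Bigr)\qquad(0<\delta<\tfrac12).
\end{equation}
These are the Gilbert--Varshamov bound \cite{Gil,Var} and the bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}; see \cite{AG,Barg} for recent improvements of the latter. At $\delta=\frac12-\eta$ the two sides have order $\eta^2$ and $\eta^2\log\frac1\eta$.

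\begin{problem}\label{prob:main}
How does $R_U(\frac12-\eta)$ behave as $\eta\to0$?
\end{problem}

Linial and Orzech, who introduced $R_U$, proposed the following answer.

\begin{conjecture}[\cite{LO}]\label{conj}
There is an $\eta_0>0$ such that $R_U(\frac12-\eta_0)=0$.
\end{conjecture}

They showed \cite[Theorem 3.1]{LO} that $u(A)<0.47n$ for every $n\times n$ matrix with row weights at least $9$. They also gave square matrices with row weights $4$ and $u(A)\ge\frac n2$, and asked whether $5$ is the true threshold. In addition, they proved the conjecture for matrices in standard form. In the other direction, they constructed $(n-k)\times n$ matrices with $u(A)>\frac n2$ for $k$ up to $\log(n+1)$, and proved that $u(m,n)=\e(m,n)$ when $n-m\le3$.

\subsection{Stopping sets and low-rate codes in earlier work}

The $1$-free sets are the obstructions to iterative decoding on the erasure channel \cite{Di}, and $u(A)$ is known there as the \emph{stopping distance}. Random sparse matrices have linear stopping distance \cite{OVZ}, as do the expanders of Sipser and Spielman \cite{SS}. Hence $R_U(\delta)>0$ for small $\delta$. One can always reach $u(A)=\e(A)$ by adding linearly dependent rows, and Schwartz and Vardy \cite{SV} studied how many are needed. In the definition of $R_U$, however, every row is charged to the rate.

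For the ordinary distance, a standard route to $\frac12-\eta$ starts from a good code, samples tuples of its coordinates, and encodes each tuple by a Hadamard code. This goes back to Naor and Naor \cite{NN} and to Alon, Bruck, Naor, Naor and Roth \cite{ABNNR}. Ta-Shma \cite{TS} obtained explicit codes of rate $\eta^{2+o(1)}$, and Doron, Mosheiff and Wootters \cite{DMW} studied when concatenation gives rate $\Omega(\eta^2)$. These works do not concern stopping sets. Our construction follows the scheme of \cite{NN,ABNNR}, with the matrices $U_k$ of \cite{LO} as inner codes. The additional difficulty is that a matrix may have far more $1$-free sets than its code has words.

\section{The New Results}

\begin{enumerate}
\item Our main result, Theorem~\ref{thm:main}, gives for all $2\le k\le\frac n{16}$ an $(n-k)\times n$ matrix of full rank, with all row weights $3$, such that
\[
u(A)\ge\frac n2-\sqrt{kn\log\tfrac nk}\,\bigl(\log\log\tfrac nk\bigr)^{O(1)}.
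\]
Consequently $R_U(\frac12-\eta)=\eta^{2+o(1)}$. This determines the exponent in Problem~\ref{prob:main}, and in particular Conjecture~\ref{conj} is false. We fall short of the Gilbert--Varshamov rate by a factor of $(\log\frac1\eta)^{1+o(1)}$.
\item Theorem~\ref{thm:even} proves the conjecture for matrices whose row weights are even and at least $4$. So $3$ cannot be replaced by $4$ in the main result.
\item Theorem~\ref{thm:heavy} improves both sides of \cite[Theorem 3.1]{LO}. For square matrices, row weights at least $8$ keep $u(A)/n$ below a constant smaller than $\frac12$, while row weights $5$ do not.
\item Theorem~\ref{thm:griesmer} shows that $u(n-k,n)=\e(n-k,n)$ for every $k$ and every $n\ge k(2^k-1)$, and gives the common value.
\end{enumerate}

The proof of the main result occupies Sections~\ref{sec:blocks} and~\ref{sec:rate}, which do not depend on the other sections.

\section{When All Rows Are Heavy}

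The upper bound below inserts a greedy step, familiar from bounds on transversals \cite{CM}, into the sampling argument of \cite{LO}. The examples are modeled on $3$-uniform hypergraphs with large transversal number; see \cite{HY}.

\begin{theorem}\label{thm:heavy}
\begin{enumerate}
\item Let $A$ be an $m\times n$ matrix with $m\le n$. If all row weights are at least $8$, then $u(A)\le0.497n+1$. If they are at least $9$, then $u(A)\le0.46n+1$.
\item Let $c\in\{3,4,5\}$ and $n=(c-1)t$ with $t\ge2$. There is an $n\times n$ matrix $A$ with all row weights $c$ for which $u(A)$ is at least $\frac{3n}4$, $\frac{2n}3$, $\frac n2$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1: Suppose that all weights are at least $c$, and fix a $c$-element subset $Q'$ of each row $Q$. For a set $X$ of columns let
\[
D(X)=\sum_Q\max(0,2-|Q'\cap X|),
\]
and call $Q$ \emph{deficient} if its term is positive. Start with $X=X_0$. As long as some column outside $X$ lies in $Q'$ for two deficient rows $Q$, add it to $X$. Say that this takes $g$ steps and leaves $h$ deficient rows. Each step lowers $D$ by at least $2$. At the end, the sets $Q'\setminus X$ of the deficient rows are disjoint and have size at least $c-1$. Hence
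\[
2g+h\le D(X_0),\qquad g+(c-1)h\le n-|X_0|.
\]
Now add a column to $X$ if it is empty. Then, as long as some row meets $X$ exactly once, add another column of that row. Only the $h$ deficient rows can be treated in this way, each at most once. The result is $1$-free, so
\[
u(A)-1\le|X_0|+g+h\le\frac{n+(c-2)\bigl(2|X_0|+D(X_0)\bigr)}{2c-3}.
\]
Put each column in $X_0$ independently with probability $\rho$. Then $\E|X_0|=\rho n$ and $\E D(X_0)\le\bigl(2(1-\rho)^c+c\rho(1-\rho)^{c-1}\bigr)n$. The right-hand side above has expectation below $0.4962n$ for $c=8$, $\rho=0.375$, and below $0.4596n$ for $c=9$, $\rho=0.35$.

Item 2: Partition the columns into layers $L_i$ of size $c-1$, where $i\in\mathbb Z/t\mathbb Z$. For every $i$ and every $v\in L_{i+1}$ take the row $L_i\cup\{v\}$. Let $S$ be $1$-free and put $s_i=|S\cap L_i|$. If $s_i=0$ then $s_{i+1}=0$. As $S$ is nonempty, all $s_i$ are therefore positive. If $s_i=1$ then $s_{i+1}=c-1$. Pair each layer with $s_i=1$ with its successor. These pairs are disjoint, and every other layer has $s_i\ge2$. Thus $|S|\ge t\min(2,\frac c2)$, which is the claim.
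\end{proof}

\section{When All Row Weights Are Even}

By Theorem~\ref{thm:heavy}, a square matrix with row weights $4$ can have $u(A)\ge\frac{2n}3$. A bounded number of additional columns changes this.

\begin{theorem}\label{thm:even}
There are constants $\eta_0>0$ and $k_0$ with the following property. If all row weights of an $m\times n$ matrix $A$ are even and at least $4$, and $n-m\ge k_0$, then $u(A)\le(\frac12-\eta_0)n$.
\end{theorem}

\begin{proof}
We may assume that every column lies in some row, since otherwise $u(A)=1$. Let $X$ be the support of a uniformly random vector of $\mathcal C=\ker A$. The all-ones vector belongs to $\mathcal C$. Therefore $\E|X|=\frac n2$, and
\begin{equation}\label{eq:ones}
\Pr(B\subseteq X)\ge2^{-|B|}\quad\text{for every }B\subseteq V(A).
\end{equation}
Call $v\in X$ \emph{loose} if no row through $v$ meets $X$ in exactly two columns. We show that many columns are loose, and then discard some of them.

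For a row $Q$, let $d_Q$ be the dimension of the projection of $\mathcal C$ to $Q$. Let $G_Q$ be the union of the supports of the weight-$2$ vectors in this projection. At most $d_Q$ of these vectors span all of them, so
\begin{equation}\label{eq:two}
|G_Q|\le2d_Q,\qquad\Pr(|X\cap Q|=2)\le2d_Q^2\,2^{-d_Q}.
\end{equation}
Summing a geometric series for each row gives
\[
\sum_{j=6}^{21}2^{-j}\sum_{Q:\,d_Q\le2^j}d_Q\le2n.
\]
So for some $D\in\{2^6,\dots,2^{21}\}$, the rows with $d_Q\le D$ satisfy $\sum d_Q\le Dn/8$. Call these rows \emph{small}. Let $\ell(v)$ count the small rows with $v\in G_Q$. The average of $\ell(v)$ is at most $D/4$.

Let $B_v$ consist of $v$ and two further columns from each of these $\ell(v)$ rows. If $B_v\subseteq X$, then no small row through $v$ meets $X$ in exactly two columns. By \eqref{eq:ones} and convexity, the expected number of $v$ with $B_v\subseteq X$ is at least $2^{-1-D/2}n$. A row that is not small prevents at most two columns of $X$ from being loose, and does so only when $|X\cap Q|=2$. By \eqref{eq:two}, the expected number of loose columns is thus at least
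\[
\bigl(2^{-1-D/2}-4D^22^{-D}\bigr)n\ge2^{-2-D/2}n\ge\lambda n,\qquad\text{where }\lambda=2^{-2-2^{20}}.
\]

Delete each loose column independently with probability $\gamma=\sqrt\lambda/4$. For each row that meets $X$ but retains at most one column of $X$, restore two columns that it had in $X$. Call the result $S$. A row that needs this repair meets $X$ in at least four columns, and has lost at least three of any fixed four. Given $X$, this has probability at most $4\gamma^3$. Hence
\[
\E|S|\le\bigl(\tfrac12-\gamma\lambda+8\gamma^3\bigr)n=(1-\gamma\lambda)\tfrac n2.
\]
Whenever $X\ne\emptyset$, the set $S$ is nonempty and $1$-free. So $(1-2^{-k_0})u(A)\le\E|S|$. The theorem follows with $\eta_0=\gamma\lambda/4$ and any $k_0$ such that $2^{-k_0}\le\gamma\lambda/2$.
\end{proof}

\section{Some Building Blocks}\label{sec:blocks}

A \emph{$k$-matrix} is a binary matrix of full row rank that has $k$ more columns than rows, and whose row weights are all $2$ or $3$. We enlarge $k$-matrices by two operations, each of which adds one column $z$ and one row.
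\begin{itemize}
\item To add a \emph{copy} $z$ of a column $x$, add the row $\{x,z\}$.
\item To add the \emph{sum} $z$ of distinct columns $x,y$, add the row $\{x,y,z\}$.
\end{itemize}
Suppose that $A'$ arises from a $k$-matrix $A$ by a sequence of such operations. Then $A'$ is again a $k$-matrix. Let $S$ be $1$-free in $A'$. A copy of $x$ is in $S$ exactly when $x$ is. The sum $z$ of $x,y$ is in $S$ if exactly one of $x,y$ is, and is outside $S$ if neither is. When $x,y\in S$, the row $\{x,y,z\}$ allows both options. We call $z$ a \emph{surplus} column of $S$ if $x,y,z\in S$. Two facts follow.
\begin{itemize}
\item[(F1)] The set $S\cap V(A)$ is nonempty, and so it is $1$-free in $A$.
\item[(F2)] The set $S$ is determined by $S\cap V(A)$ and its surplus columns in $V(A')\setminus V(A)$.
\end{itemize}

Let $y_1,\dots,y_s$ be columns, not necessarily distinct. The \emph{block} on this sequence consists of $2^s-1$ new columns $z_B$, one for each nonempty $B\subseteq[s]$. First, $z_{\{i\}}$ is a copy of $y_i$. Then, for $i=2,\dots,s$ and nonempty $B\subseteq[i-1]$, the column $z_{B\cup\{i\}}$ is the sum of $z_B$ and $z_{\{i\}}$. The rows of these sums form the matrix $U_s$ of \cite{LO}. Write
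\[
P_i=\{z_B:\emptyset\ne B\subseteq[i]\}.
\]
The next statement is the bound $u(U_s)\ge2^{s-1}$ of \cite[Theorem 6.1]{LO}, with the surplus columns taken into account.

\begin{proposition}\label{prop:block}
Let $S$ be $1$-free, with $j_i$ surplus columns in $P_i\setminus P_{i-1}$. If $S$ contains one of $y_1,\dots,y_i$, then $|S\cap P_i|\ge2^{i-1}+j_i$. Otherwise $|S\cap P_i|=j_i=0$.
\end{proposition}

\begin{proof}
The set $P_i$ consists of $z_{\{i\}}$ and $2^{i-1}-1$ pairs $\{z_B,z_{B\cup\{i\}}\}$. If $y_i\in S$, then $S$ contains $z_{\{i\}}$, meets every pair, and contains exactly $j_i$ of the pairs. If $y_i\notin S$, then $z_{\{i\}}\notin S$, and each pair lies inside $S$ or outside it. In this case $j_i=0$ and $|S\cap P_i|=2|S\cap P_{i-1}|$, so the claim follows by induction.
\end{proof}

Our starting matrix comes from the usual random expander.

\begin{proposition}\label{prop:base}
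For every $k\ge1$ there is a $k$-matrix $A$ with at most $20k$ columns and $u(A)>k/1000$.
\end{proposition}

\begin{proof}
Form a $k\times2k$ matrix in which each column picks $8$ rows, uniformly and independently, and has a $1$ in each row picked. For $1\le t\le k/1000$, the probability that some $t$ columns meet at most $5t$ rows is at most
\[
\binom{2k}t\binom k{5t}\Bigl(\frac{5t}k\Bigr)^{8t}\le\Bigl(250e^6\frac{t^2}{k^2}\Bigr)^t\le4^{-t}.
\]
Fix an outcome in which this occurs for no such $t$. Since $t$ columns contain at most $8t$ ones, every nonempty set of $t\le k/1000$ columns meets more than $2t$ rows exactly once.

Let $K$ be the submatrix on the first $k$ columns. The polynomial $\det(K+\operatorname{diag}(\xi_1,\dots,\xi_k))$ is multilinear and nonzero, so it is nonzero at some $\xi\in\F_2^k$. Add this diagonal matrix to $K$. The rank is now $k$, and at most one entry has changed in each column. So every $1$-free set has more than $k/1000$ columns, and there are at most $18k$ ones in all.

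It remains to adjust the row weights. While there is a row of weight $1$, delete it together with its column. This creates no new $1$-free sets. Next, while there is a row $Q$ of weight at least $4$, write $Q=Q_1\sqcup Q_2$ with $|Q_1|=2$. Replace $Q$ by $Q_1\cup\{z\}$ and $Q_2\cup\{z\}$, where $z$ is a new column. A $1$-free set of the new matrix cannot equal $\{z\}$ and cannot meet $Q$ exactly once. So it restricts to a $1$-free set of the old matrix, and $u$ does not decrease.

Both steps preserve the dimension of the kernel and the difference between the numbers of columns and rows. The rows therefore stay independent, and in particular nonzero. At most $18k$ columns are added.
\end{proof}

\section{The Rate Near Distance $\frac12$}\label{sec:rate}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all integers $2\le k\le\frac n{16}$ there is an $(n-k)\times n$ matrix $A$ of rank $n-k$, with all row weights $3$, for which
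\[
u(A)\ge\frac n2-\sqrt{kn\log\tfrac nk}\,\bigl(\log\log\tfrac nk\bigr)^C.
\]
\end{theorem}

The proof attaches blocks to random sequences of columns in three rounds. The first round comes close to $\frac12$ at a polynomial cost in rate. The second produces a matrix in which few $1$-free sets are close to the minimum. This makes the union bound in the third round efficient. The first two rounds need only logarithmic accuracy, so they cost little.

Below, $C_1,C_2,C_3$ are absolute constants. A sequence \emph{avoids} a set if none of its terms is in the set. We use $e^3<21$, and Chernoff's bound for a binomial variable $Z$ in the form
\begin{equation}\label{eq:chernoff}
\Pr(Z\ge a)\le\bigl(e\,\E Z/a\bigr)^a\qquad(a>0).
\end{equation}

\subsection{Approaching $\frac12$ at polynomial cost}

\begin{proposition}\label{prop:crude}
For all integers $k\ge1$ and $s\ge2$ there is a $k$-matrix $A$ with $N\le ks^{C_1}$ columns and $u(A)\ge(1-\frac1s)\frac N2$.
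\end{proposition}

\begin{proof}
Take the matrix of Proposition~\ref{prop:base}, with $N'\le20k$ columns. Each $1$-free set contains at least a fraction $\beta=1/20000$ of them. Let $\ell=\lceil\beta^{-1}\ln(e^2s)\rceil$ and $M=sN'$, and choose $M$ sequences of $\ell$ columns, uniformly and independently. The expected number of sequences that avoid a given $1$-free set is at most $Me^{-\beta\ell}\le N'/e^2$. By \eqref{eq:chernoff}, this number reaches $N'$ with probability at most $e^{-N'}$. There are at most $2^{N'}$ sets. So we may fix sequences such that every $1$-free set is avoided by fewer than $N'=M/s$ of them.

Attach a block to each sequence. The number of columns becomes
\[
N=N'+M(2^\ell-1)\le M2^\ell\le ks^{C_1}.
\]
By (F1) and Proposition~\ref{prop:block}, every $1$-free set has at least $(1-\frac1s)M2^{\ell-1}$ columns.
\end{proof}

\subsection{A matrix with few nearly minimal sets}

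A block has many $1$-free sets of minimum size besides the supports of codewords. We separate them from the codewords by giving more mass to the earlier columns of the block. Every surplus column then costs at least one unit of mass.

\begin{proposition}\label{prop:stable}
For all integers $k\ge1$ and $r\ge4$ there are a $k$-matrix $A$ and a nonnegative mass function $\mu$ on its columns, of total mass $W$, such that
\[
|V(A)|\le W\le kr^2(\log r)^{C_2}.
\]
Moreover, integers $j(S)\ge0$ can be assigned to the $1$-free sets $S$ of $A$ so that
\begin{align}
\mu(S)&\ge\Bigl(1-\frac1r\Bigr)\frac W2+j(S),\label{eq:mass}\\
\sum_Sr^{-j(S)}&\le e^{2W/r}.\label{eq:count}
\end{align}
\end{proposition}

\begin{proof}
Let $s\ge2$ be the least integer with $2^s\ge21sr$. Then $2^s\le42sr$ and $s=O(\log r)$. Let $A_0$ be given by Proposition~\ref{prop:crude} for this $s$, with $N$ columns. Choose $M=N2^s$ sequences of $s$ columns of $A_0$, uniformly and independently.

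For a $1$-free set $S_0$ of $A_0$ and $1\le i\le s$, let $Z_i(S_0)$ count the sequences whose first $i$ terms avoid $S_0$. Its expectation is at most $M2^{-i}(1+\frac1s)^i\le eM2^{-i}$. By \eqref{eq:chernoff},
\[
\Pr\bigl(Z_i(S_0)\ge21M2^{-i}\bigr)\le\exp(-21N2^{s-i}).
\]
The sum over $i$ and $S_0$ is at most $2^{N+1}e^{-21N}<1$. Fix sequences with $Z_i(S_0)<21M2^{-i}$ for all $i$ and $S_0$, and obtain $A$ by attaching a block to each.

Give mass $0$ to the columns of $A_0$, and mass $s-i+1$ to the columns of $P_i\setminus P_{i-1}$ in each block. Then
\[
\mu(S)=\sum_{\text{blocks}}\ \sum_{i=1}^s|S\cap P_i|,\qquad W=M\sum_{i=1}^s(2^i-1).
\]
In particular,
\[
|V(A)|\le M2^s\le W\le2N4^s\le2ks^{C_1}(42sr)^2\le kr^2(\log r)^{C_2}.
\]

Let $S$ be $1$-free in $A$, and let $j(S)$ be the number of its surplus columns in the $M$ new blocks. By (F1), the set $S_0=S\cap V(A_0)$ is $1$-free in $A_0$. Proposition~\ref{prop:block} gives
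\[
\mu(S)\ge\sum_{i=1}^s\bigl(M-Z_i(S_0)\bigr)2^{i-1}+j(S)\ge\frac W2-\frac{21sM}2+j(S).
\]
Since $21sM\le M2^s/r\le W/r$, this proves \eqref{eq:mass}. By (F2), the sum in \eqref{eq:count} is at most $2^N(1+\frac1r)^{|V(A)|}$. As $N\le W4^{-s}\le W/r$, this is at most $e^{2W/r}$.
\end{proof}

\subsection{The last round}

\begin{proposition}\label{prop:last}
Let $k\ge1$, $r\ge4$ and $n\ge k4^rr(\log r)^{C_3}$ be integers. There is a $k$-matrix $A$ with exactly $n$ columns and $u(A)\ge\frac n2-11n2^{-r}$.
\end{proposition}

\begin{proof}
Start from the matrix of Proposition~\ref{prop:stable}. Put $M=\lfloor n2^{-r}\rfloor$ and $T=M2^{-r}$. With $C_3=C_2+2$ we have
\[
T\ge\tfrac12n4^{-r}\ge\frac{W\ln r}r,
\]
and hence also $M\ge W$. Choose $M$ sequences of $r$ columns, with all terms drawn independently from the distribution $\mu/W$. Let $Z(S)$ count the sequences that avoid a $1$-free set $S$. By \eqref{eq:mass},
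\[
\E Z(S)=M\Bigl(1-\frac{\mu(S)}W\Bigr)^r\le T\Bigl(1+\frac1r-\frac{2j(S)}W\Bigr)^r\le T\exp\Bigl(1-\frac{2rj(S)}W\Bigr).
\]
So \eqref{eq:chernoff} yields
\[
\Pr\bigl(Z(S)\ge21T\bigr)\le\exp\Bigl(-21T-\frac{42Trj(S)}W\Bigr)\le e^{-21T}r^{-j(S)}.
\]
By \eqref{eq:count}, the sum over all $S$ is at most $e^{-21T+2W/r}<1$. Fix sequences with $Z(S)<21T$ for every $S$, and attach a block to each.

There are now at most $W+M(2^r-1)\le M2^r\le n$ columns. Add copies until there are exactly $n$. By (F1) and Proposition~\ref{prop:block}, every $1$-free set of the resulting matrix has size at least
\[
(M-21T)2^{r-1}=\frac{M2^r-21M}2\ge\frac{n-2^r-21n2^{-r}}2\ge\frac n2-11n2^{-r},
\]
where the last step uses $n\ge4^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n'=\lfloor\frac{n-1}2\rfloor$, and let $A'$ be a $(k-1)$-matrix with $n'$ columns. We first show how to remove its rows of weight $2$. Add a new column $p$, and insert it into every row of weight $2$. The rows remain independent, so this gives a $k$-matrix. For each $v\in V(A')$, add the sum $v'$ of $v$ and $p$. If $n$ is even, add one more sum. The result is a $k$-matrix $A$ with $n$ columns and all row weights $3$.

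Let $S$ be $1$-free in $A$. If $p\in S$, then $S$ meets every pair $\{v,v'\}$, and so $|S|\ge n'+1\ge\frac n2$. If $p\notin S$, then $v'\in S$ exactly when $v\in S$, and $S\cap V(A')$ is $1$-free in $A'$. Therefore
\begin{equation}\label{eq:double}
u(A)\ge\min\bigl(\tfrac n2,\,2u(A')\bigr).
\end{equation}

If $n/k$ is below any given constant, then the asserted bound is negative for large $C$, because $\log\log\frac nk\ge2$. Any $A'$ will then do, for instance one obtained by adding copies to $k-1$ columns with no rows. So assume that $n/k$ is large, and let $r\ge4$ be the largest integer with $k4^rr(\log r)^{C_3}\le n'$. Then $r\le\log\frac nk$, and by maximality
\[
4^{-r}=O\Bigl(\tfrac kn\log\tfrac nk\,\bigl(\log\log\tfrac nk\bigr)^{C_3}\Bigr).
\]
Take $A'$ from Proposition~\ref{prop:last}. By \eqref{eq:double}, $u(A)\ge\frac n2-1-11n2^{-r}$, which proves the theorem for a suitable $C$.
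\end{proof}

\begin{corollary}\label{cor:rate}
As $\eta\to0$,
\[
\frac{\eta^2}{\log\frac1\eta\,\bigl(\log\log\frac1\eta\bigr)^{2C+1}}\le R_U\bigl(\tfrac12-\eta\bigr)\le(2+o(1))\,\eta^2\log\tfrac1\eta.
\]
\end{corollary}

\begin{proof}
Let $R$ be the left-hand side. For small $\eta$ we have $R\log\frac1R\,(\log\log\frac1R)^{2C}<\eta^2$. Apply Theorem~\ref{thm:main} with $k=\lfloor Rn\rfloor$ and $n\to\infty$. The upper bound follows from \eqref{eq:classical}.
\end{proof}

\section{Equality of $u$ and $\e$ When $n-m$ is Fixed}

Griesmer's bound \cite{Gri} states that a binary linear code of dimension $k$ and distance $d$ has length at least $g_k(d)=\sum_{i=0}^{k-1}\lceil d/2^i\rceil$. Solomon and Stiffler \cite{SoSt} constructed codes that meet it for all large $d$. We show that suitable codes of their kind have full-rank parity check matrices with $u=\e$. The previous estimate for general $k$ was $u\ge\e-2^{k-1}$ \cite{LO}.

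\begin{theorem}\label{thm:griesmer}
If $k\ge1$ and $n\ge k(2^k-1)$, then
\[
u(n-k,n)=\e(n-k,n)=\max\{d:g_k(d)\le n\}.
\]
\end{theorem}

\begin{proof}
Let $d$ be this maximum, so that $d\ge k2^{k-1}$. By Griesmer's bound, it suffices to find a $k$-matrix with $n$ columns and $u\ge d$. For $1\le t\le k$ put
\[
d_t=\lceil d/2^{k-t}\rceil,\qquad w_t=d_t-(d_1+\dots+d_{t-1}).
\]
Then $w_1\ge k$ and $w_{t+1}-w_t=d_{t+1}-2d_t\ge-1$, so every $w_t$ is positive. By induction on $t$,
\begin{equation}\label{eq:w}
\sum_{j\le t}w_j2^{t-j}=d_1+\dots+d_t.
\end{equation}

Start with $k$ columns $z_{\{1\}},\dots,z_{\{k\}}$ and no rows, and add the sums $z_B$ as in a block. Then add $w_{\min B}-1$ copies of $z_B$ for each nonempty $B\subseteq[k]$. By \eqref{eq:w} there are $g_k(d)$ columns. Further copies bring their number to $n$.

Let $S$ be $1$-free. By (F1) there is a largest $t$ with $z_{\{t\}}\in S$. For every nonempty $B\subseteq[t-1]$, the set $S$ contains $z_B$ or $z_{B\cup\{t\}}$, and these two index sets have the same minimum. There are $2^{t-1-j}$ such $B$ with minimum $j$. Moreover, by the choice of $t$, if $B\subseteq[k]$ meets $[t]$, then $z_B\in S$ exactly when $z_{B\cap[t]}\in S$. Counting copies and using \eqref{eq:w}, we get
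\[
|S|\ge2^{k-t}\Bigl(w_t+\sum_{j<t}w_j2^{t-1-j}\Bigr)=2^{k-t}d_t\ge d.\qedhere
\]
\end{proof}

\section{Open Problems}

\begin{problem}
Is $R_U(\frac12-\eta)=\Omega(\eta^2)$? We could not remove the logarithmic loss in Corollary~\ref{cor:rate}. A negative answer would give $R_U(\delta)<R_L(\delta)$ for some $\delta$, as Linial and Orzech expected.
\end{problem}

\begin{problem}
Find the least $c$ such that row weights at least $c$ force $u(A)\le(\frac12-\Omega(1))n$ in large square matrices. By Theorem~\ref{thm:heavy} it is $6$, $7$ or $8$.
\end{problem}

\begin{problem}
For matrices whose rows all have the same weight $c\ge3$, Conjecture~\ref{conj} fails when $c=3$, and holds when $c=4$, $c=6$ or $c\ge8$. Does it hold for $c=5$ and $c=7$? Does it hold whenever all row weights are at least $4$?
\end{problem}

\end{document}
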